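# A SHORT CONSTRUCTION OF TWO-SOLITARY WAVES WITH LOGARITHMIC DISTANCE FOR THE NLS EQUATION

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of a theorem of Nguyễn: for every energy sub-critical power $p\neq 1+\frac4d$, the equation $i\partial_tu+\Delta u+|u|^{p-1}u=0$ on $\mathbb R^d$ has a solution which is $O(1/t)$-close in $H^1$ to two solitary waves at distance $\sim 2\log t$. We release two distant solitons at rest, let them attract each other, and reverse time. The conservation laws bound the remainder, and one momentum identity gives the law of motion. The plain sum of two ground states is a sufficient ansatz for all powers, including $1<p\le2$.

## 1. INTRODUCTION

Let $d\ge1$ and $1<p<\frac{d+2}{d-2}$ (any $p>1$ if $d\le2$). The equation under study is

$$i\partial_tu+\Delta u+f(u)=0,\qquad f(u)=|u|^{p-1}u,\qquad x\in\mathbb R^d. \tag{NLS}$$

We use the following classical facts ([12]; [3, Chapter 4 and Theorem 5.3.1]).

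- Each $u_0\in H^1$ generates a maximal solution $u\in\mathcal C([0,T^*),H^1)$, which is unbounded in $H^1$ if $T^*<\infty$. For $T<T^*$, it depends continuously on $u_0$ in $\mathcal C([0,T],H^1)$.
- Uniqueness holds in $L^\infty((0,T),H^1)\cap W^{1,\infty}((0,T),H^{-1})$.
- If $u_0\in H^2$, then $u\in\mathcal C([0,T^*),H^2)\cap\mathcal C^1([0,T^*),L^2)$.
- The mass $\int|u|^2$ is conserved, and so is the action
$$S(u)=\frac12\int\big(|\nabla u|^2+|u|^2\big)-\int F(u),\qquad F(u)=\frac{|u|^{p+1}}{p+1}.$$

The equation is invariant under phase rotations, isometries of $\mathbb R^d$, and the time reversal $u(t)\mapsto\bar u(-t)$. It has the solitary wave $e^{it}Q$, where the ground state $Q(x)=q(|x|)\in H^3$ is the positive, radially decreasing solution of $\Delta Q-Q+Q^p=0$. For some $c_Q>0$ (see [6], [13]),

$$q(r)\sim c_Q\,r^{-\frac{d-1}2}e^{-r},\qquad q'(r)\sim-q(r)\qquad\text{as }r\to\infty. \tag{1.1}$$

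In particular $|\nabla Q|\lesssim Q$.

### 1.1. Main result.

We give a new proof of the following result of [18]. Here $e_1=(1,0,\dots,0)$.

**Main Theorem** (Two-solitary waves with logarithmic distance). *Assume $p\ne1+\frac4d$. There exist a solution $u\in\mathcal C([0,\infty),H^1)$ of* (NLS) *and real functions $\gamma(t)$, $z(t)$ such that, for all $t\ge0$,*

$$\Big\|u(t)-e^{i\gamma(t)}\big(Q(\cdot-z(t)e_1)+Q(\cdot+z(t)e_1)\big)\Big\|_{H^1}\lesssim\frac1{1+t}, \tag{1.2}$$

*and the distance between the two centers satisfies, as $t\to+\infty$,*

$$2z(t)=2\log t-\frac{d-1}2\log\log t+O(1)=2(1+o(1))\log t. \tag{1.3}$$

**Remark 1** (Earlier proofs). For $d=1$ and $p=3$, these are the double pole solutions of [19]. The general case was proved in [18] by the method of Martel and Raphaël [16]. The same method is presented in [14] and adapted to a delta potential, for $p>2$, in [9].

That proof follows scale, position, phase and velocity in a rescaled time. It estimates the time derivative of a mixed energy–momentum functional of the remainder, and it selects the final position by a topological argument. For $p\le2$, the ansatz is corrected by an iteration whose length is unbounded as $p\to1$. For $p>1+\frac4d$, a two-dimensional Brouwer argument is used. The method also identifies the constant term in (1.3), a refinement stated in a remark of [18] which we do not reprove.

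**Remark 2** (The present proof). Let $\rho^2=q(2z)$ be the size of the interaction. Two distant solitons at rest have action below $2S(Q)$, so coercivity bounds the remainder by $O(\rho)$ without any differentiation in time. This only requires the error of the ansatz to be $o(\rho)$ in $L^2$, instead of $O(\rho^2)$ in $H^1$. The weaker bound holds for every $p>1$, so no corrector is needed.

A localized momentum $b$ then satisfies $|b|\lesssim\rho$ and $-\dot b\asymp\rho^2$. Together with $|\dot\rho|\lesssim\rho^2$, this forces $1/\rho$ to vary linearly in time, up to constants. There is no scaling or velocity parameter. The sub-critical case needs no topological argument, and the super-critical case needs only the connectedness of an interval.

**Remark 3** (Borrowed ideas). The closest argument is due to Jendrej [10], who describes given unstable two-solitons of gKdV. He bounds the remainder through the conservation laws and derives the motion from momenta with a quadratic correction. See [11] for kink clusters and [20] for an earlier correction of this type. Our functional $b$ is a variant of these momenta, arranged so that $f$ is differentiated only once. For (NLS), conservation laws near a symmetric pair of solitons are exploited in [8].

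Constructing multi-solitons by compactness goes back to [17], [15], and shooting in the unstable direction to [4]. Interaction integrals are evaluated by dominated convergence as in [1]. Our replacement of orthogonality conditions by damped equations is the constraint stabilization of numerical mechanics [2].

Section 2 contains time-independent estimates. Section 3 states the uniform estimates and proves them in the sub-critical cases. Section 4 deduces the Main Theorem, and Section 5 supplies the additional step for the super-critical cases.

### 1.2. Notation.

We write $\langle g,h\rangle=\operatorname{Re}\int g\bar h$ and $\|g\|^2=\int(|\nabla g|^2+|g|^2)$. The relation $A\asymp B$ means $A\lesssim B\lesssim A$. A function is *symmetric* if it is even in each of the variables $x_1,\dots,x_d$. Set

$$\alpha=\min(1,p-1),\qquad I=\int Q^p(y)e^{-y_1}\,dy\in(0,\infty).$$

For $s\ge0$ and $w\in\mathbb C$, let

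$$f'(s)w=s^{p-1}(p\operatorname{Re}w+i\operatorname{Im}w),\qquad N(s,w)=f(s+w)-f(s)-f'(s)w.$$

We have $|N|\lesssim s^{p-2}|w|^2$ if $|w|<s/2$, by Taylor's formula, and $|N|\lesssim|w|^p$ otherwise. Hence, for bounded $s$,

$$|N(s,w)|\lesssim|w|^{1+\alpha}+|w|^p,\qquad s|N(s,w)|\lesssim s^\alpha\big(|w|^2+|w|^{p+1}\big). \tag{1.4}$$

The operator $L=-\Delta+1-f'(Q)$ is real-linear and symmetric for $\langle\cdot,\cdot\rangle$, and $L(iQ)=L(\partial_jQ)=0$. We use its standard coercivity property: for all $\eta\in H^1$,

$$c\|\eta\|^2\le\langle L\eta,\eta\rangle+C\big(|\langle\eta,\nabla Q\rangle|^2+\langle\eta,iQ\rangle^2+\langle\eta,\phi_3\rangle^2+\langle\eta,\phi_4\rangle^2\big),$$

where $c,C>0$ and $\phi_3,\phi_4$ are as follows.

- If $p<1+\frac4d$, then $\phi_3=Q$ and $\phi_4=0$ ([21], [22], [13]).
- If $p>1+\frac4d$, then $iL$ has eigenvalues $\pm\nu$, with $\nu>0$, and eigenfunctions $Y^\pm\in H^2$ with $Y^-=\overline{Y^+}$. One takes $\phi_3=-iY^+$ and $\phi_4=iY^-$ ([7], [5], [4]). Thus
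$$\phi_4=\overline{\phi_3},\qquad L(i\phi_3)=\nu\phi_3,\qquad L(i\phi_4)=-\nu\phi_4. \tag{1.5}$$

Put $\phi_1=\partial_1Q/\|\partial_1Q\|_{L^2}^2$ and $\phi_2=-iQ/\|Q\|_{L^2}^2$. Then there is $\mu>0$ such that

$$\mu\|\eta\|^2\le\langle L\eta,\eta\rangle+\frac1\mu\sum_{j=1}^4\langle\eta,\phi_j\rangle^2\qquad\text{for all }\eta\in H^1\text{ even in }x_2,\dots,x_d. \tag{1.6}$$

We fix $K>0$ by

$$K^2=\frac2\mu\Big(I+\frac3\mu\Big). \tag{1.7}$$

Finally, $z_0$ denotes a large constant. In Sections 2, 3 and 5, $o(1)$ is a quantity which tends to $0$ as $z_0\to\infty$, uniformly in $z\ge z_0$ and in all other variables. Implicit constants in these sections depend only on $d$ and $p$.

## 2. APPROXIMATE SOLUTION

Let $\tau_z\phi=\phi(\cdot-ze_1)$ and

$$Q_\pm=\tau_{\pm z}Q,\qquad P=P_z=Q_++Q_-,\qquad\rho=\rho(z)=q(2z)^{1/2}.$$

The error of this ansatz is $G=\Delta P-P+f(P)=P^p-Q_+^p-Q_-^p$. We call a pair $(z,\epsilon)$ *admissible* if $\epsilon\in H^1$ is symmetric and

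$$z\ge z_0,\qquad\|\epsilon\|\le K\rho(z). \tag{2.1}$$

We also set $a_j=\rho^{-1}\langle\epsilon,\tau_z\phi_j\rangle$ for $1\le j\le4$. For an admissible pair, (1.4) and the Hölder and Sobolev inequalities give

$$|\langle N(P,\epsilon),\varphi\rangle|\lesssim\|\epsilon\|^{1+\alpha}\|\varphi\|=o(\rho)\|\varphi\|\qquad(\varphi\in H^1). \tag{2.2}$$

### 2.1. Expansion of the action.

The distances from any point to $\pm ze_1$ add up to at least $2z$, and one of them is at least $z$. So (1.1) gives

$$Q_+Q_-\lesssim\rho^2\quad\text{on }\mathbb R^d. \tag{2.3}$$

For fixed $y$, we have $|y+2ze_1|-2z\to y_1$ as $z\to\infty$. So (1.1) also gives

$$\rho^{-2}Q_-(y+ze_1)\to e^{-y_1},\qquad\rho^{-2}\partial_1Q_-(y+ze_1)\to-e^{-y_1}. \tag{2.4}$$

**Lemma 1** (Interaction estimates). *For $z\ge z_0$,*

$$\|G\|_{L^2}+\int Q_+Q_-=o(\rho),\qquad S(P)=2S(Q)-(I+o(1))\rho^2.$$

*Proof of Lemma 1.* We have

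$$|G|\lesssim\max(Q_+,Q_-)^\alpha\min(Q_+,Q_-)\le(Q_+Q_-)^{\frac{1+\alpha}2}.$$

By (2.3), $G^2\lesssim\rho^2(Q_+Q_-)^\alpha$ and $Q_+Q_-\lesssim\rho\,(Q_+Q_-)^{1/2}$. The first claim follows, because $\int(Q_+Q_-)^\delta=o(1)$ for each $\delta>0$.

By the equation of $Q$ and symmetry,

$$S(P)-2S(Q)=\int Q_+^pQ_--2\int_{x_1>0}\big(F(P)-F(Q_+)-F(Q_-)\big).$$

Since $Q_-\le Q_+$ for $x_1>0$, both integrands are $O(Q_+^pQ_-)=O(\rho^2Q_+^{p-1})$. Divide them by $\rho^2$ and set $x=y+ze_1$. By (2.4), both converge pointwise to $Q^p(y)e^{-y_1}$. Dominated convergence gives the limit $I-2I=-I$. $\square$

**Lemma 2** (Coercivity). *For every admissible pair,*

$$S(P+\epsilon)=2S(Q)-I\rho^2+\tfrac12\big(\|\epsilon\|^2-\langle f'(P)\epsilon,\epsilon\rangle\big)+o(\rho^2). \tag{2.5}$$

*If $z_0$ is large, $S(P+\epsilon)\le2S(Q)$ and $\sum_ja_j^2\le\frac52$, then $\|\epsilon\|<K\rho$.*

*Proof of Lemma 2.* We have

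$$S'(P+s\epsilon)=-G+s\big(-\Delta+1-f'(P)\big)\epsilon-N(P,s\epsilon).$$

Pair this with $\epsilon$ and integrate over $s\in[0,1]$. Lemma 1 and (2.2) give (2.5).

Choose a smooth $\theta_0:\mathbb R\to[0,1]$ with $\theta_0(s)^2+\theta_0(-s)^2=1$ and $\theta_0=1$ on $[\frac12,\infty)$. Let $\theta=\theta_0(x_1/z)$ and $\eta=\tau_{-z}(\theta\epsilon)$. We have $|\nabla\theta|\lesssim1/z$, and $Q_-=o(1)$ uniformly on the support of $\theta$. By the symmetry of $\epsilon$,

$$\tfrac12\|\epsilon\|^2=\int\theta^2\big(|\nabla\epsilon|^2+|\epsilon|^2\big)=\|\eta\|^2+o(\rho^2),$$

$$\tfrac12\langle f'(P)\epsilon,\epsilon\rangle=\langle f'(P)\theta\epsilon,\theta\epsilon\rangle=\langle f'(Q)\eta,\eta\rangle+o(\rho^2).$$

Hence (2.5) and $S(P+\epsilon)\le2S(Q)$ imply $\langle L\eta,\eta\rangle\le(I+o(1))\rho^2$. Moreover $\langle\eta,\phi_j\rangle=\rho a_j+o(\rho)$, since $\|(1-\theta)\tau_z\phi_j\|_{L^2}=o(1)$. By (1.6) and (1.7),

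$$\|\epsilon\|^2\le\frac2\mu\Big(I+\frac5{2\mu}+o(1)\Big)\rho^2<K^2\rho^2.\qquad\square$$

### 2.2. Nonlinear forcing.

Fix a smooth $\chi_0:\mathbb R\to[0,1]$, equal to $0$ on $(-\infty,-\frac23]$ and to $1$ on $[-\frac13,\infty)$, and let $\chi=\chi_0(x_1/z)$. This cut-off is deliberately off-center. It varies only in the slab

$$\Sigma=\{-\tfrac23z\le x_1\le-\tfrac13z\},$$

which lies at distance $\frac43z$ from $ze_1$. Its support lies at distance at least $\frac13z$ from $-ze_1$. Therefore

$$\int_\Sigma Q_+^2\lesssim e^{-\frac52z}\lesssim\rho^2,\qquad\|Q_-\|_{(L^2\cap L^\infty)(\operatorname{supp}\chi)}=o(1). \tag{2.6}$$

**Lemma 3** (The force). *For every admissible pair,*

$$\int\chi\,\partial_1Q_-\operatorname{Re}N(Q_-,Q_++\epsilon)=-(I+o(1))\rho^2.$$

*Proof of Lemma 3.* Where $|\epsilon|>Q_+$, the second inequality of (1.4) bounds the integrand by $C\chi Q_-^\alpha(|\epsilon|^2+|\epsilon|^{p+1})$. By (2.6), this region contributes $o(\rho^2)$.

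Where $|\epsilon|\le Q_+$, the first inequality of (1.4) and (2.3) bound the integrand by $CQ_-Q_+^{1+\alpha}\lesssim\rho^2Q_+^\alpha$. Take any sequence of admissible pairs with $z\to\infty$, and set $x=y+ze_1$. Along a subsequence, $\epsilon(y+ze_1)\to0$ for almost every $y$. For such $y$, we eventually have $|\epsilon|\le Q_+$ and $\chi=1$, and

$$N(Q_-,Q_++\epsilon)\to N(0,Q(y))=Q^p(y).$$

By (2.4) and dominated convergence, the contribution of this region, divided by $\rho^2$, tends to $-I$. Since the sequence was arbitrary, the convergence is uniform over admissible pairs. $\square$

## 3. MODULATION AND UNIFORM ESTIMATES

For an integer $n>z_0$, let $u$ be the solution of (NLS) with

$$u(0)=(1+\beta)P_n,\qquad\beta\in\mathbb R,\qquad\|\beta P_n\|<K\rho(n). \tag{3.1}$$

It is symmetric and belongs to $\mathcal C([0,T^*),H^2)\cap\mathcal C^1([0,T^*),L^2)$. In the sub-critical cases we shall take $\beta=0$.

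### 3.1. Decomposition of $u(t)$.

Write

$$u(t)=e^{i\gamma(t)}\big(P_{z(t)}+\epsilon(t)\big).$$

We impose no orthogonality condition. Instead, we put $\psi_j=L(i\phi_j)+\phi_j\in L^2$ and define $(z,\gamma)$ by

$$\dot z=-\langle\epsilon,\tau_z\psi_1\rangle,\qquad\dot\gamma-1=-\langle\epsilon,\tau_z\psi_2\rangle,\qquad z(0)=n,\quad\gamma(0)=0. \tag{3.2}$$

The quantities

$$\langle\epsilon,\tau_z\psi_j\rangle=\langle e^{-i\gamma}\tau_{-z}u(t)-Q-\tau_{-2z}Q,\psi_j\rangle$$

are continuous in $t$. Since $u\in\mathcal C([0,T^*),H^1)$, they are Lipschitz in $(z,\gamma)\in\mathbb R^2$, locally uniformly in $t$. So (3.2) has a unique $\mathcal C^1$ solution on $[0,T^*)$, which depends continuously on $\beta$.

**Proposition 4** (Uniform estimates). *Let $p\ne1+\frac4d$. There exist $z_0,C>0$ with the following property. For every $n>z_0$, there are $\beta$ as in* (3.1) *and $T_n\in[0,T^*)$ such that, on $[0,T_n]$,*

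$$z\ge z_0,\qquad\|\epsilon\|+|\dot z|+|\dot\gamma-1|\le C\rho(z),\qquad C^{-1}\le(1+T_n-t)\,\rho(z(t))\le C. \tag{3.3}$$

### 3.2. Proof of Proposition 4.

Sections 3.2.1–3.2.3 apply to all $p\neq1+\frac4d$.

#### 3.2.1. *Bootstrap bounds.*

Let $[0,T]\subset[0,T^*)$ be an interval on which $(z(t),\epsilon(t))$ is admissible, and write $\rho=\rho(z(t))$. By (3.2) and $|q'|\lesssim q$,

$$|\dot z|+|\dot\gamma-1|\lesssim\rho,\qquad|\dot\rho|\lesssim\rho^2. \tag{3.4}$$

Apply (2.5) to the initial pair $(n,\beta P_n)$. The quadratic term is nonpositive, because

$$\|P_n\|^2-p\int P_n^{p+1}=2(1-p)\int Q^{p+1}+o(1)<0.$$

Thus, for $z_0$ large, conservation of the action gives

$$S(P+\epsilon)=S(u(0))\le2S(Q). \tag{3.5}$$

#### 3.2.2. *Control of the modulation equations.*

**Lemma 5** (Projections of the remainder). *On $[0,T]$, for $1\le j\le4$,*

$$\rho\,\dot a_j=\langle\epsilon,\tau_zL(i\phi_j)\rangle+\dot z\langle\partial_1Q,\phi_j\rangle+(\dot\gamma-1)\langle Q,i\phi_j\rangle+o(\rho). \tag{3.6}$$

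*Moreover, $a_1=o(1)$ and $a_2=o(1)$.*

*Proof of Lemma 5.* By (3.4), $\rho\,\dot a_j=\langle i\dot\epsilon,i\tau_z\phi_j\rangle+o(\rho)$. The equation of $\epsilon$ is

$$i\dot\epsilon=\big(-\Delta+1-f'(P)\big)\epsilon-N(P,\epsilon)-G+(\dot\gamma-1)(P+\epsilon)+i\dot z\,(\partial_1Q_+-\partial_1Q_-).$$

The terms $N$, $G$ and $(\dot\gamma-1)\epsilon$ contribute $o(\rho)$, by (2.2), Lemma 1 and (3.4). Next, $|P^{p-1}-Q_+^{p-1}|\lesssim Q_-^\alpha$, and both $\|Q_-^\alpha\tau_z\phi_j\|_{L^2}$ and $\int Q_-|\tau_z\phi_j|$ are $o(1)$. So we may replace $P$ by $Q_+$ and drop $\partial_1Q_-$, at the cost of $o(\rho)$. This gives (3.6).

For $j=1,2$, insert (3.2) in (3.6). By the normalization of $\phi_1$ and $\phi_2$, we obtain

$$\dot a_j=-a_j+o(1).$$

Also $a_j(0)=o(1)$, since $|\beta|\lesssim\rho(n)$ and $\langle Q,\phi_j\rangle=0$. Duhamel's formula gives $a_j=o(1)$ on $[0,T]$. $\square$

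#### 3.2.3. *Localized momentum.*

We subtract the left soliton and measure the momentum of what remains:

$$w=e^{-i\gamma}u-Q_-=Q_++\epsilon,\qquad b=\operatorname{Im}\int\chi\,\bar w\,\partial_1w.$$

**Lemma 6** (Momentum identity). *We have $b(0)=0$ and, on $[0,T]$,*

$$|b|\lesssim\rho,\qquad\dot b=-(2I+o(1))\rho^2.$$

*Proof of Lemma 6.* The functions $w(0)$ and $Q_+$ are real, so $b(0)=0$ and $|b|\lesssim\|\epsilon\|\lesssim\rho$.

**step 1** Exact identity. The function $w$ solves

$$i\dot w=-\Delta w+\dot\gamma w-g+R,$$

where

$$g=f(Q_-+w)-f(Q_-),\qquad R=(\dot\gamma-1)Q_--i\dot z\,\partial_1Q_-.$$

Let primes on $\chi$ denote $x_1$-derivatives, and put $Aw=2\chi\,\partial_1w+\chi'w$. Integration by parts gives

$$\dot b=\operatorname{Im}\int\dot\chi\,\bar w\,\partial_1w+\langle i\dot w,Aw\rangle,$$

$$\langle w,Aw\rangle=0,\qquad\langle-\Delta w,Aw\rangle=2\int\chi'|\partial_1w|^2-\frac12\int\chi'''|w|^2.$$

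For the nonlinear term, set $\Psi=F(Q_-+w)-F(Q_-)-f(Q_-)\operatorname{Re}w$. Since $w\in H^2\subset L^{2p}$, we have $\Psi\in W^{1,1}$, and the chain rule gives

$$\partial_1\Psi=\operatorname{Re}(\bar g\,\partial_1w)+\partial_1Q_-\operatorname{Re}N(Q_-,w).$$

One more integration by parts yields

$$\begin{aligned}\dot b={}&2\int\chi\,\partial_1Q_-\operatorname{Re}N(Q_-,w)+\langle R,Aw\rangle\\&+\int\Big[\chi'\big(2|\partial_1w|^2+2\Psi-\operatorname{Re}(\bar gw)\big)-\tfrac12\chi'''|w|^2+\dot\chi\operatorname{Im}(\bar w\,\partial_1w)\Big].\end{aligned} \tag{3.7}$$

**step 2** Estimates. The first term of (3.7) equals $-(2I+o(1))\rho^2$, by Lemma 3. For the second, (3.4), Lemma 1 and (2.6) give

$$|\langle R,Aw\rangle|\lesssim\rho\int_{\operatorname{supp}\chi}Q_-\big(Q_++|\epsilon|+|\nabla\epsilon|\big)=o(\rho^2).$$

Finally, $|\chi'|+|\chi'''|+|\dot\chi|\lesssim z^{-1}\mathbf 1_\Sigma$ and $|\Psi|+|gw|\lesssim|w|^2+|w|^{p+1}$. By (2.1) and (2.6), the last integral in (3.7) is bounded by

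$$\frac Cz\int_\Sigma\big(|\nabla w|^2+|w|^2+|w|^{p+1}\big)\lesssim\frac{\rho^2}z=o(\rho^2).\qquad\square$$

**Lemma 7** (Law of motion). *For $z_0$ large and $t\in[0,T]$,*

$$\rho(n)\lesssim\rho(z(t)),\qquad\frac1{\rho(z(t))}\asymp\frac1{\rho(z(T))}+T-t. \tag{3.8}$$

*In particular, $T\lesssim1/\rho(n)$.*

*Proof of Lemma 7.* By (3.4) and Lemma 6, $|\dot\rho|\lesssim\rho^2\asymp-\dot b$. Integrating from $0$, we get $b\le0$ and

$$|\rho-\rho(n)|\lesssim-b\lesssim\rho.$$

Hence $\rho(n)\lesssim\rho$, and the positive function $B=\rho(n)-b$ satisfies $B\asymp\rho$. Therefore

$$-\frac d{dt}\frac1B=\frac{-\dot b}{B^2}\asymp1.$$

Integration over $[t,T]$ gives (3.8). $\square$

#### 3.2.4. *End of the bootstrap argument.*

By (2.1), (3.4) and (3.8), Proposition 4 reduces to the following statement, for one fixed large $z_0$ and every $n>z_0$:

$$\text{for some }\beta\text{ and }T_n<T^*,\ \ (z,\epsilon)\text{ is admissible on }[0,T_n]\text{ and }z(T_n)=z_0. \tag{3.9}$$

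Let $p<1+\frac4d$ and $\beta=0$. Let $T_n$ be the first time at which $z=z_0$ or $\|\epsilon\|=K\rho$. Such a time exists in $[0,T^*)$. Otherwise $u$ would be bounded in $H^1$, hence global, and the pair would be admissible for all times, contradicting Lemma 7.

On $[0,T_n]$, since $\phi_3=Q$ and $\epsilon$ is symmetric, Lemma 1 gives

$$\int|u|^2=2\int Q^2+2\int Q_+Q_-+4\rho a_3+\int|\epsilon|^2=2\int Q^2+4\rho a_3+o(\rho).$$

At $t=0$, this conserved quantity equals $2\int Q^2+o(\rho(n))$. Since $\rho(n)\lesssim\rho$, we obtain $a_3=o(1)$.

With Lemma 5 and $a_4=0$, this shows that $\sum_ja_j^2=o(1)$. By (3.5) and Lemma 2, $\|\epsilon\|<K\rho$ on $[0,T_n]$. Hence $z(T_n)=z_0$, which proves (3.9) in the sub-critical cases. The remaining cases are treated in Section 5. $\square$

## 4. COMPACTNESS ARGUMENTS

We deduce the Main Theorem from Proposition 4. Let $u_n,z_n,\gamma_n$ be the solutions and parameters that it provides. Taking $t=0$ in (3.3) shows that $T_n\to\infty$. For $t\in[0,T_n]$, reverse time by setting

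$$v_n(t)=e^{i\gamma_n(T_n)}\,\overline{u_n(T_n-t)},\qquad Z_n(t)=z_n(T_n-t),\qquad\Gamma_n(t)=\gamma_n(T_n)-\gamma_n(T_n-t).$$

Then $v_n$ solves (NLS) and, uniformly in $n$,

$$\big\|v_n(t)-e^{i\Gamma_n(t)}P_{Z_n(t)}\big\|\lesssim\rho(Z_n(t))\asymp\frac1{1+t}. \tag{4.1}$$

The functions $Z_n,\Gamma_n$ are uniformly Lipschitz and bounded at $t=0$. The functions $v_n(t)$ are uniformly bounded in $H^1$, so $\partial_tv_n(t)$ is uniformly bounded in $H^{-1}$. By the Arzelà–Ascoli theorem and a diagonal extraction, there is a subsequence such that, for every $t\ge0$,

$$Z_n(t)\to z(t),\qquad\Gamma_n(t)\to\gamma(t),\qquad v_n(t)\rightharpoonup u(t)\ \text{ in }H^1,$$

where $u\in L^\infty((0,\infty),H^1)\cap W^{1,\infty}((0,\infty),H^{-1})$.

By Rellich's theorem, $f(v_n(t))\to f(u(t))$ in $L^1_{\rm loc}(\mathbb R^d)$ for each $t$. By dominated convergence in time, $u$ solves (NLS) in the sense of distributions. By uniqueness in this class and the blow-up criterion, $u\in\mathcal C([0,\infty),H^1)$.

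Weak lower semicontinuity of the norm turns (4.1) into (1.2). We also obtain $q(2z(t))\asymp(1+t)^{-2}$. By (1.1), this means

$$2z(t)+\frac{d-1}2\log z(t)=2\log t+O(1)\qquad\text{as }t\to\infty,$$

which gives (1.3). $\square$

## 5. SUPER-CRITICAL CASES

It remains to prove (3.9) for $p>1+\frac4d$. The parameter $\beta$ now serves to control the unstable component $a_3$.

**step 1** Initial data. Apply (1.6) to $\eta=Q$. We have $\langle LQ,Q\rangle=(1-p)\int Q^{p+1}<0$, $\langle Q,\phi_1\rangle=\langle Q,\phi_2\rangle=0$ and $\langle Q,\phi_4\rangle=\langle Q,\phi_3\rangle$. Hence

$$\mu^2\|Q\|^2\le2\langle Q,\phi_3\rangle^2.$$

Since $\langle P_n,\tau_n\phi_3\rangle=\langle Q,\phi_3\rangle+o(1)$, we may define

$$\beta=\frac{\sigma\rho(n)}{\langle P_n,\tau_n\phi_3\rangle},\qquad\sigma\in[-1,1].$$

Then $\|\beta P_n\|^2\le(4\mu^{-2}+o(1))\rho(n)^2<K^2\rho(n)^2$, so (3.1) holds. As $\epsilon(0)=\beta P_n$ is real, $a_3(0)=a_4(0)=\sigma$.

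**step 2** Exit time. Let $T(\sigma)\ge0$ be the first time at which

$$z=z_0,\qquad\text{or}\qquad\|\epsilon\|=K\rho,\qquad\text{or}\qquad|a_3|=1.$$

As in Section 3.2.4, it exists by Lemma 7 and the blow-up criterion.

By (1.5), $\phi_3$ and $\phi_4$ lie in the range of $L$, so they are orthogonal to $\partial_1Q$ and $iQ$. On $[0,T(\sigma)]$, formula (3.6) therefore reads

$$\dot a_3=\nu a_3+o(1),\qquad\dot a_4=-\nu a_4+o(1). \tag{5.1}$$

The second equation gives $|a_4|\le1+o(1)$. With $|a_3|\le1$ and Lemma 5, we get $\sum_ja_j^2\le2+o(1)$. By (3.5) and Lemma 2, $\|\epsilon\|<K\rho$ on $[0,T(\sigma)]$.

**step 3** Choice of $\sigma$. Suppose that $z(T(\sigma))>z_0$ for every $\sigma\in[-1,1]$. Then $\Phi(\sigma)=a_3(T(\sigma))$ takes its values in $\{-1,1\}$. Also $\Phi(\pm1)=\pm1$, since $T(\pm1)=0$.

We claim that $\Phi$ is locally constant. Assume $\Phi(\sigma)=1$, the other case being identical. By (5.1), $\dot a_3(T(\sigma))>0$. So there is $T'\in(T(\sigma),T^*)$ such that $a_3(T')>1$ and

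$$z>z_0,\qquad\|\epsilon\|<K\rho,\qquad a_3>-1\qquad\text{on }[0,T'].$$

By continuous dependence, all these strict inequalities persist for $\sigma'$ close to $\sigma$. For such $\sigma'$, we thus have $T(\sigma')<T'$ and $\Phi(\sigma')=1$.

This contradicts the connectedness of $[-1,1]$. Hence $z(T(\sigma))=z_0$ for some $\sigma$, which is (3.9). The proofs of Proposition 4 and of the Main Theorem are complete. $\square$
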